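\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\qbar}{\overline{\mathbb{Q}}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\iter}[2]{{#1}^{(#2)}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[The optimal constant for sizes of coordinates of orbits]{The Optimal Constant for Relative Sizes of Coordinates of Orbits in $\pp^N$}
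\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming Vojta's conjecture, Yasufuku bounded from below the share of the height of an orbit point in $\pp^N$ that comes from the places outside a finite set. Under Vojta's conjecture for blowups of $\pp^N$, we determine this share asymptotically, for every morphism of degree at least $2$ and every effective divisor. The best bound that is uniform in the initial point is a rational number given by a linear program. It equals $1$ exactly when the divisor contains none of finitely many explicit linear subspaces, and there are no such subspaces unless an iterate preserves a linear projection. Without any conjecture, we prove the same asymptotic formula with a bounded number of exceptions among the first $M$ iterates of a general rational point, the bound being independent of $M$. It follows that the formula holds along every Zariski-dense orbit outside a set of Banach density zero.
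\end{abstract}

\maketitle

\section{Introduction}

Let $\phi:\pp^N\to\pp^N$ be a morphism of degree $d\ge2$ over a number field $k$, and let $\iter\phi m$ be its $m$-th iterate. A basic question of arithmetic dynamics asks how far the points $\iter\phi m(P)$ of an orbit are from being integral. For $N=1$ the answer was found by Silverman \cite{Sil}.

\begin{theorem}[Silverman]\label{thm:sil}
Let $\phi\in\qq(z)$ have degree at least $2$, let $P\in\qq$ have infinite orbit, and write $\iter\phi m(P)=a_m/b_m$ in lowest terms. Unless $\iter\phi2$ is a polynomial, $\log|b_m|/\log\max(|a_m|,|b_m|)$ tends to $1$.
\end{theorem}

For a nonzero effective divisor $D$ on $\pp^N$ over $k$ and a finite set $S$ of places, the corresponding ratio is
\[
\rho_S(Q)=\frac{\sum_{v\notin S}\lambda_v(D,Q)}{\deg(D)\,h(Q)},
\]
where $\lambda_v$ is the local height and $h$ the Weil height. Let $D^{(n)}_{\rm nc}$ be a normal-crossings subdivisor of $(\iter\phi n)^*D$ of largest degree, and put
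\[
c_n=\frac{\deg D^{(n)}_{\rm nc}-(N+1)}{d^n\deg D}.
\]
The main theorem of Yasufuku \cite[Theorem 4]{Yas} says that, under Vojta's conjecture on $\pp^N$, the points of an orbit with $\rho_S\le c_n-\epsilon$ are Zariski-non-dense.

The strongest later result of this kind known to us is due to Matsuzawa \cite{Mat1}. Assuming Vojta's conjecture for blowups of $\pp^N$, he replaces $c_n$ by $1$, provided that every periodic subvariety \emph{meeting} $D$ has multiplicity less than $d$, in geometric mean over its cycle. If moreover $D$ contains no periodic subvariety of positive dimension, he shows unconditionally that the exceptional indices $m$ have Banach density zero \cite{Mat2}. For integral points on $\pp^2$, Levin and Yasufuku \cite{LY} work under the Lang--Vojta conjecture, while Huang and Xie \cite{HX} unconditionally bound runs of consecutive integral points when $D$ contains no exceptional (that is, totally invariant) point or curve. Other unconditional results \cite{GN,Mel} need a pullback of $D$ with many components in good position.

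In this article we find the best constant for every $\phi$ and $D$, and the limit of $\rho_S$ along every generic orbit. The following notion takes the place of the pole of a polynomial.

\begin{definition}
An endomorphism of a projective space \emph{preserves the projection from} a nonempty proper linear subspace $L$ if, in coordinates with $L=(X_0=\dots=X_l=0)$, its first $l+1$ coordinates involve only $X_0,\dots,X_l$. A linear subspace $L\subsetneq\pp^N$ over $\qbar$ is \emph{polar} for $\phi$ if there are $j\ge1$ and a chain $\pp^N=L_0\supsetneq L_1\supsetneq\dots\supsetneq L_s=L$ such that $\iter\phi j|_{L_{i-1}}$ preserves the projection from $L_i$ for each $i$.
\end{definition}

A polar subspace is totally invariant under an iterate, but the converse fails (Example \ref{ex:notpolar}). We will see that there are \emph{good coordinates}, in which all polar subspaces are coordinate subspaces. Fix such coordinates, a lift $F=(F_0,\dots,F_N)$ of $\phi$, and an equation $G$ of $D$. For $u\in\rr^{N+1}$ and a polynomial $H$, let $u(H)$ be the least weight of a monomial of $H$ when $X_i$ has weight $u_i$. Put $r=\operatorname{lcm}(1,\dots,N+1)$ and $\one=(1,\dots,1)$, and define
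\begin{gather}
\CC=\{u\in\rr^{N+1}: u(\iter Fr_i)\ge d^ru_i\text{ for all }i\},\label{eq:cone}\\
c=1-\frac1{\deg D}\max\Big\{\sum_{j=0}^Nu^j(G):\ u^j\in\CC,\ u^j\ge0,\ u^j_j=0,\ \sum_{j=0}^N u^j\le\one\Big\}.\label{eq:c}
\end{gather}
Inequalities between vectors are coordinatewise.

\begin{theorem}\label{thm:const}
\emph{(i)} The constant $c$ is a rational number in $[0,1]$, and $c\ge c_n$ for all $n$. We have $c=1$ if and only if $D$ contains no polar subspace.

\emph{(ii)} Assume Vojta's conjecture for blowups of $\pp^N$. Given $S$ and $\epsilon>0$, there are $n$ and a Zariski-closed $Z\subsetneq\pp^N$ such that $\rho_S(\iter\phi m(P))>c-\epsilon$ whenever $P\in\pp^N(k)$, $m\ge n$ and $\iter\phi m(P)\notin Z$. In particular, the points of any orbit with $\rho_S\le c-\epsilon$ are Zariski-non-dense.

\emph{(iii)} If $k$ and $S$ are large enough, the first assertion of \emph{(ii)} is false for every constant larger than $c$.
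\end{theorem}

Thus the constant is $1$ for \emph{all} $D$ unless an iterate of $\phi$ preserves a linear projection. For $N=1$ the polar points are the totally ramified fixed points of $\iter\phi2$, so we recover the hypothesis of Theorem \ref{thm:sil}. When $c<1$, the ratio still converges along residue classes. Recall that an infinite orbit is \emph{generic} if all its infinite subsets are Zariski-dense.

\begin{theorem}[cf. Theorem \ref{thm:main}]\label{thm:limit}
Let $P\in\pp^N(k)$ have Zariski-dense orbit, and let $\rho_m\in[c,1]$ be the numbers defined in \eqref{eq:limit}, which depend only on $m$ modulo $r$. Assume Vojta's conjecture for blowups of $\pp^N$. For every $\epsilon>0$, the points $\iter\phi m(P)$ with
\begin{equation}\label{eq:dev}
|\rho_S(\iter\phi m(P))-\rho_m|>\epsilon
\end{equation}
are Zariski-non-dense. If the orbit is generic, then $\rho_S(\iter\phi m(P))-\rho_m\to0$.
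\end{theorem}

Like \cite{Mat1}, and unlike \cite{Yas}, we use the conjecture on blowups. We have not been able to remove it from these two theorems. What we can prove without it is the following, again for all $\phi$ and $D$.

\begin{theorem}[cf. Theorem \ref{thm:bounded}]\label{thm:uncond}
Fix $S$ and $\epsilon>0$.

\emph{(i)} There is $B$ with the following property. For every $M$, each $P\in\pp^N(k)$ outside a Zariski-closed $Z_M\subsetneq\pp^N$ has at most $B$ indices $m\le M$ with $\rho_S(\iter\phi m(P))\le c-\epsilon$.

\emph{(ii)} If the orbit of $P$ is Zariski-dense, the set of $m$ satisfying \eqref{eq:dev} has Banach density zero.
\end{theorem}

The proofs turn a generic sequence of rational points into a valuation, whose log discrepancy is bounded by Vojta's conjecture. This recasts the use of log canonical thresholds in \cite{Mat1}. We then show that iteration drives every such valuation towards the monomial valuations given by $\CC$. Dynamics on valuations was developed in dimension two by Favre and Jonsson \cite{FJ2}, who also treated the analogous problem for currents on $\pp^2$ \cite{FJ1}. Our key step, Proposition \ref{prop:key}, is a version for valuations of the linearity of totally invariant subvarieties, proved by Luo and Meng \cite{LM}. Matsuzawa and Yoshikawa \cite{MY} gave another proof, and showed that these subvarieties are simultaneously coordinate subspaces. As in \cite{MY}, our contradiction comes from a differential form of too small a degree, combined with the trace of forms used by Kawakami and Totaro \cite{KT}.

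Section 2 collects background, and Section 3 contains the geometry. Theorems \ref{thm:const} and \ref{thm:limit} are deduced in Section 4 from a formula for each local height. Section 5 gives the unconditional results, examples, and open questions.

\section{Background on Vojta's Conjecture and Valuations}

We normalize absolute values as in \cite{Yas} and extend each of them to $\qbar$. A \emph{form} is a nonzero homogeneous polynomial. For a form $H$ over $\qbar$ and $Q=[x_0:\dots:x_N]$, put
\[
\lambda_v(H,Q)=\deg(H)\log\max_i|x_i|_v-\log|H(x)|_v .
\]
This is bounded below, and equals $+\infty$ on $(H=0)$. We take $\lambda_v(D,-)=\lambda_v(G,-)$. Off $D$, the product formula gives
\begin{equation}\label{eq:ratio}
\rho_S(Q)=1-\frac{\sum_{v\in S}\lambda_v(D,Q)}{\deg(D)\,h(Q)}.
\end{equation}
Enlarging $k$, and replacing $S$ by the places above it, does not change $\rho_S$. A change of coordinates alters the numerator and denominator by bounded amounts, which is harmless by Northcott's theorem. For the same reason we ignore points of height zero.

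\begin{conjecture}[Vojta {\cite[Conjecture 3.4.3]{Voj}}]
Let $Y$ be a smooth projective variety over $k$, with a normal-crossings divisor $E$ and an ample divisor $L$. For every finite $S$ and $\epsilon>0$, we have $\sum_{v\in S}\lambda_v(E,Q)+h_{K_Y}(Q)\le\epsilon h_L(Q)+O(1)$ for $Q\in Y(k)$ outside a proper Zariski-closed subset.
\end{conjecture}

The conjecture \emph{for blowups of $\pp^N$} is this statement for all number fields and all $Y$ with a birational morphism to $\pp^N$.

Now let $\kk\supset\qbar$ be an algebraically closed field, $R=\kk[X_0,\dots,X_N]$, and $R_j$ its part of degree $j$. Valuations are real-valued and trivial on $\kk$. Let $\VV$ be the set of valuations $w$ on $R$ such that $w(H)$ is the least value of a homogeneous component of $H$, $\min_iw(X_i)=0$, and
\[
\|w\|:=\sup\{|w(H)|/\deg H: H\text{ a nonconstant form}\}<\infty.
\]
The same supremum defines the distance $\|w-w'\|$, studied in \cite{BJ}. A vector $u$ with $\min u_i=0$ gives the element $H\mapsto u(H)$ of $\VV$. We call $w$ \emph{monomial} if it has this shape in some linear coordinates. For $s\ge0$, let $w^s$ be the valuation equal to $w+s\deg$ on forms, and to the minimum over homogeneous components in general.

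Each $w\in\VV$ induces a valuation of $\kk(\pp^N)$, which determines it. It can therefore be evaluated on a Cartier divisor $E$ on a projective birational model, through a local equation at its center. Writing $\mathcal O(E)$ as a quotient of two globally generated line bundles gives finitely many rational functions $f_{ab}$ with
\begin{equation}\label{eq:pres}
w(E)=\max_a\min_bw(f_{ab})\quad\text{for all }w.
\end{equation}
Over a number field, the same formula with $-\log|f_{ab}(Q)|_v$ gives $\lambda_v(E,Q)$ up to $O(1)$.

The \emph{log discrepancy} \cite[\S5]{JM} of a valuation $\nu$ with a center on a smooth variety $X$ is
\[
A(\nu)=\sup\nu(K_{Y/X}+E).
\]
Here $Y\to X$ is birational, $Y$ is smooth and carries a center of $\nu$, and $E$ is a reduced simple normal-crossings divisor. Logarithmic forms pull back to logarithmic forms, so we may always pass to a higher model. In particular, it suffices to use projective $Y\to X$, and for $X=\pp^N_{\qbar}$ it suffices to use pairs defined over $k$. We take $X=\pp^N$ for elements of $\VV$, and $X=\af^{N+1}$ for $w^s$ when $s>0$. For monomial $u$ we have $A(u)=\sum u_i$. We use four standard facts.

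\smallskip
(V1) \emph{Given $w\in\VV$ and finitely many forms, there is $w'\le w$ in $\VV$ with $A(w')<\infty$ and the same values on these forms.} Take the retraction of $w$ to a log resolution of the forms \cite[\S4]{JM}.

(V2) \emph{The multiplier ideal of an effective $\qq$-divisor $\Delta$ satisfies $w(\mathcal J(\Delta))\ge w(\Delta)-A(w)$.} This is immediate on a log resolution. As $\mathcal J(\Delta)$ is trivial when $\deg\Delta<1$ \cite[9.5.13]{Laz}, we get $\|w\|\le A(w)$.

(V3) \emph{For $\tau>0$, the Gauss extension $\sum a_it^i\mapsto\min(\nu(a_i)+i\tau)$ has log discrepancy at most $A(\nu)+\tau$ on $X\times\af^1$.} This is clear for the retractions of $\nu$. These converge to $\nu$, and $A$ is lower semicontinuous \cite[\S5]{JM}. On a chart of the blowup of the origin, we deduce $A(w^s)\le A(w)+(N+1)s$.

\smallskip
For the last fact, let $\chi$ be a valuation or the minimum of two valuations. A basis $\{H_i\}$ of $R_j$ is \emph{adapted} to $\chi$ if $\chi(\sum a_iH_i)=\min_{a_i\ne0}\chi(H_i)$. Adapted bases maximize $\sum\chi(H_i)$, and any two valuations have a common adapted basis. For an adapted basis put $\beta_j(\chi)=\sum\chi(H_i)/(j\dim R_j)$.

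\smallskip
(V4) \emph{For $w\in\VV$, the limit $\beta(w)=\lim\beta_j(w)\in[0,\|w\|]$ exists. Given $\delta>0$, there is $j_0$ such that $\beta(w')>\beta(w)-\delta$ for every $w'\in\VV$ that agrees with $w$ in degrees $\le j_0$.} Indeed, let $g(\alpha)$ be the largest value of $w$ on a form with leading monomial $X^\alpha$. By \cite[Theorem 1.11]{BC}, $\beta(w)$ is the mean over the standard simplex of the least concave function above the points $(\alpha,g(\alpha))/|\alpha|$. This function is the increasing limit of those obtained from $|\alpha|\le j_0$.

\section{Dynamics on Valuations}

Define $\Phi:\VV\to\VV$ by $\Phi w(H)=w(H\circ F)/d$. It does not increase norms or distances. Let $J$ be the Jacobian of $F$. Given $(Y,E)$, choose $(Y',E')$ so that $\phi$ lifts to $\psi:Y'\to Y$ with $\psi^{-1}E\subset E'$. Then $\psi^*(K_{Y/\pp^N}+E)\le K_{Y'/\pp^N}+E'+\dv J$, so $dA(\Phi w)\le A(w)+w(J)$. Since $\deg J=(N+1)(d-1)$, induction and (V2) give
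\begin{equation}\label{eq:Abound}
A(\Phi^nw)\le(N+1)A(w)\qquad(n\ge0).
\end{equation}
We first show that $\beta$ does not increase along orbits, and examine when it is nearly constant.

\begin{lemma}\label{lem:gap}
Given $\epsilon,C>0$, there is $\delta>0$ with the following property. Let $w\in\VV$, and let $\nu$ be a valuation on $R$ with $0\le\nu\le C\deg$ on forms. If $\nu(H)\le w(H)-\epsilon\deg H$ for some nonconstant form $H$, then $\limsup\beta_j(\min(w,\nu))\le\beta(w)-\delta$.
\end{lemma}

\begin{proof}
Choose $a\in(0,1)$ with $(1-a)\epsilon-Ca>\epsilon/2$. Let $U\subset R_j$ consist of the multiples of $H^i$, where $i=\lfloor(1-a)j/\deg H\rfloor$. Then $\dim U\sim a^N\dim R_j$, and $w-\nu\ge j\epsilon/2$ on $U\setminus0$ for large $j$. Take a basis adapted to $w$ and $\nu$. On the span of its members with $w-\nu<j\epsilon/2$, the same strict inequality holds, so this span meets $U$ trivially. Hence at least $\dim U$ members have $w-\nu\ge j\epsilon/2$, and $\delta=a^N\epsilon/2$ works.
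\end{proof}

The ring $R$ is free of rank $d^{N+1}$ over $R'=\kk[F_0,\dots,F_N]$. Let $\Tr:R\to R'$ be the trace, which preserves degrees. Call $w\in\VV$ \emph{non-split} if $w(\Tr H)\ge w(H)$ for all forms $H$.

\begin{lemma}\label{lem:split}
\emph{(i)} We have $\beta(\Phi w)\le\beta(w)$. Given $\epsilon,C>0$, there is $\delta>0$ such that $\|w\|\le C$ and $\beta(\Phi w)>\beta(w)-\delta$ imply $w(\Tr H)\ge w(H)-\epsilon\deg H$ for all forms $H$.

\emph{(ii)} If $w$ is non-split, then $w^s$ is the only extension of $w^s|_{R'}$ to $R$.

\emph{(iii)} If $w$ and $w'$ are non-split, then $\|\Phi w-\Phi w'\|=\|w-w'\|$.
\end{lemma}

\begin{proof}
The values at $H$ of the extensions of a valuation on $R'$ are the values of the conjugates of $H$ in a normal closure.

(i) Let $\nu$ extend $w|_{R'}$. All such extensions are nonnegative, by integrality. The norm of a form $H$ has degree $d^{N+1}\deg H$, so $\nu(H)\le d^{N+1}\|w\|\deg H$. Let $\{b_l\}$ be a homogeneous basis of $R$ over $R'$. Then $R_j$ has the basis $b_l\cdot(H\circ F)$, where $H$ runs through a basis of $R_{(j-\deg b_l)/d}$ adapted to $\Phi w$. On this element both $w$ and $\nu$ are at least $d\,\Phi w(H)$. Thus
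\[
\liminf\beta_j(\min(w,\nu))\ge\beta(\Phi w).
\]
Taking $\nu=w$ gives the first claim. If $w(\Tr H)<w(H)-\epsilon\deg H$, then some $\nu$ has $\nu(H)<w(H)-\epsilon\deg H$, and Lemma \ref{lem:gap} gives the second.

(ii) By Newton's identities, the $i$-th elementary symmetric function of the conjugates of any $H\in R$ has $w^s$-value at least $iw^s(H)$. So every extension $\nu$ satisfies $\nu\ge w^s$ on $R$. Suppose $\nu(H)>w^s(H)$. In a nontrivial relation $\sum a_iH^i=0$ over $R'$, let $I$ index the terms of least $w^s$-value, and let $i_0=\min I$. Then $H'=\sum_{i\in I}a_iH^{i-i_0}$ has $w^s(H')>w^s(a_{i_0})=\nu(H')$, a contradiction.

(iii) Write the norm of $H$ as $H_1\circ F$. By (ii), $w(H)/\deg H=\Phi w(H_1)/\deg H_1$, and likewise for $w'$.
\end{proof}

\begin{proposition}\label{prop:key}
Suppose that $w\in\VV$ is not monomial. Then there are $s,a>0$ such that, for every $n$, some valuation $\nu$ on $R$ with $\nu(H\circ\iter Fn)=w^s(H)$ for all $H$ has log discrepancy at least $a$ on $\af^{N+1}$.
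\end{proposition}

\begin{proof}
\emph{Step 1: a differential form of small weight.} Choose coordinates adapted to $w$, and grade $R$ both by degree and by the weights $w(X_i)$. The bihomogeneous polynomials whose value exceeds their weight generate a prime ideal $\mathfrak p$, the kernel of the map from $R$ to the graded ring of $w$. It is nonzero and contains no linear form. Renumber so that $X_0,\dots,X_p$ is a minimal set of variables algebraically dependent modulo $\mathfrak p$. Then $\mathfrak p\cap\kk[X_0,\dots,X_p]=(\Gamma)$, with $\Gamma$ irreducible, bihomogeneous and of degree at least $2$. In particular $p\ge2$. Let $\gamma>0$ be the excess of $w(\Gamma)$ over the weight of $\Gamma$, and let $V=(\Gamma=0)\subset\af^{p+1}$.

Let $W$ be a resolution of the projective hypersurface $(\Gamma=0)$, and $L$ the pullback of $\mathcal O(1)$. We claim that $K_W+(\dim W)L$ has a nonzero section. For a curve this follows from Riemann--Roch, as $\deg L\ge2$. In higher dimension, a section lifts from a general member of $|L|$ by Kawamata--Viehweg vanishing.

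Such a section is a regular $p$-form of degree $p-1$ on the total space of $L^{-1}$, which is a resolution of $V$. The space of these $p$-forms does not depend on the resolution. So it is stable under the torus defining our grading, and it contains a bihomogeneous $\eta\ne0$. Write $\eta$ as the restriction of
\[
\eta_0=(g_1/g_2)\,dX_1\wedge\dots\wedge dX_p,
\]
with $g_1,g_2\in\kk[X_0,\dots,X_p]\setminus(\Gamma)$ bihomogeneous. From now on we use the weights $u_i=w(X_i)+s$. The weight $q$ of $\eta_0$ is a constant plus $(p-1)s$, so we can fix $s>0$ with
\begin{equation}\label{eq:small}
q<ps.
\end{equation}

\emph{Step 2: local lifts.} Let $\widetilde\af\to\af^{p+1}$ be a log resolution of $V$ that is an isomorphism off $\operatorname{Sing}V$. Let $E$ be the reduced preimage of $V$, and $\widetilde V$ its strict transform. Cover $\widetilde\af$ by open sets $U_\alpha$ carrying regular $p$-forms $\eta_\alpha$ that restrict to $\eta$ on $\widetilde V$ and to $0$ on the other components of $E$. To find these, use local coordinates with $\widetilde V=(z_0=0)$ and $E\subset(z_0\cdots z_p=0)$, and lift $\eta$ to a multiple of $dz_1\wedge\dots\wedge dz_p$. Away from $\widetilde V$ take $0$. We include $U_0=(g_2\,\partial\Gamma/\partial X_0\ne0)$, with the form $\eta_0$.

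A difference $\eta_\alpha-\eta_{\alpha'}$ restricts to zero on every component of $E$, so it is a section of $\Omega^p(\log E)(-E)$. Fix a rational $\epsilon>0$ such that all coefficients of $\epsilon\dv\Gamma$ on $\widetilde\af$ are less than $1$, and put $a=\epsilon\gamma/2$.

\emph{Step 3: a global lift upstairs.} Fix $n$, and write $F$ for $\iter Fn$. We construct a polynomial $p$-form $\theta$ on $\af^{N+1}$ such that, for each $\nu$ with $\nu\circ F^*=w^s$,
\begin{equation}\label{eq:lift}
\text{every coefficient of }\theta-F^*\eta_0\text{ has $\nu$-value at least }q+a-A(\nu).
\end{equation}

Let $\tau_1,\dots,\tau_l>0$ be a basis of the group generated by $u_0,\dots,u_p$. Take new variables $t_1,\dots,t_l$, and write $t^x=\prod t_j^{n_j}$ for $x=\sum n_j\tau_j$. The affine variety
\[
Y_0=\operatorname{Spec}R[t_1,\dots,t_l,\ F_0/t^{u_0},\dots,F_p/t^{u_p}]
\]
maps to $X=\af^{N+1}\times\af^l$, isomorphically over $(t_1\cdots t_l\ne0)$. The last $p+1$ generators define a dominant map to $\af^{p+1}$. Choose a projective resolution $Y\to Y_0$ on which this map lifts to $\Psi:Y\to\widetilde\af$, and on which the zero set $E'$ of $t_1\cdots t_l\Psi^*\Gamma$ has simple normal crossings. Fix a rational $\epsilon'>0$ with $\epsilon'\sum\tau_j\le a$, and put
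\[
\Delta=\epsilon\dv\Psi^*\Gamma-\epsilon'\dv(t_1\cdots t_l),\qquad\mathcal L=\mathcal O_Y(K_Y-\lfloor\Delta\rfloor).
\]
The divisor $\Delta$ is $\qq$-linearly trivial and $Y_0$ is affine. So relative Kawamata--Viehweg vanishing \cite[9.1.22]{Laz} gives $H^1(Y,\mathcal L)=0$.

For a set $I$ of $N+1-p$ indices, consider the top forms
\[
\omega_\alpha=\Psi^*\eta_\alpha\wedge dX_I\wedge d\log t,\qquad\text{where }d\log t=\textstyle\bigwedge_jdt_j/t_j .
\]
Their differences are sections of $\mathcal L$. Indeed, this means that $\ord_B(\omega_\alpha-\omega_{\alpha'})+1>\ord_B\Delta$ for each prime divisor $B$ meeting the overlap. If $\Psi^*\Gamma$ vanishes on $B$, the left side is at least $\ord_B\Psi^*E>\epsilon\ord_B\Psi^*\Gamma$, by Step 2. On any other component of $E'$, the left side is nonnegative and the right side negative. Off $E'$ the forms are regular.

Hence there is a rational top form $\omega$ such that $\omega-\omega_\alpha$ is a section of $\mathcal L$ on $\Psi^{-1}U_\alpha$ for all $\alpha$. It is regular where $t_1\cdots t_l\neq0$. So $\omega=f\,dX\wedge d\log t$, with $f\in R[t_1^{\pm1},\dots,t_l^{\pm1}]$ and $dX=dX_0\wedge\dots\wedge dX_N$. By homogeneity, $\omega_0=t^{-q}c_I\,dX\wedge d\log t$, where $F^*\eta_0\wedge dX_I=c_I\,dX$.

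Let $\tilde\nu$ be the Gauss extension of $\nu$ with $\tilde\nu(t_j)=\tau_j$. It has a center on $Y_0$, hence on $Y$. For a bihomogeneous $H(X_0,\dots,X_p)$, the value $\tilde\nu(\Psi^*H)$ is the excess of $w^s(H)$ over the weight of $H$. So the center lies over $U_0$, and $\tilde\nu(\Delta)\ge\epsilon\gamma-a=a$. Near the center,
\[
\dv(f-t^{-q}c_I)+K_{Y/X}-\dv(t_1\cdots t_l)\ge\Delta-E'.
\]
By (V3), $\tilde\nu(f-t^{-q}c_I)\ge a-A(\nu)$. The coefficient $\theta_I\in R$ of $t^{-q}$ in $f$ therefore satisfies $\nu(\theta_I-c_I)\ge q+a-A(\nu)$. Defining $\theta$ by $\theta\wedge dX_I=\theta_I\,dX$ for all $I$ gives \eqref{eq:lift}.

\emph{Step 4: taking the trace.} By Kaplansky's theorem \cite{Kap}, there is a valuation-preserving $\kk$-embedding $\iota$ of $(\operatorname{Frac}R,w^s)$ into an algebraically closed field $\kappa((z^\rr))$ of Hahn series. A $\kk$-derivation $\partial$ of $\kappa$ and an additive map $\ell:\rr\to\kappa$ define a derivation
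\[
\textstyle\sum b_xz^x\longmapsto\sum(\partial b_x+\ell(x)b_x)z^x,
\]
which does not decrease values. The leading terms $b_iz^{u_i}$ of $\iota X_1,\dots,\iota X_p$ are algebraically independent over $\kk$, by the choice of variables. So their logarithmic differentials $(db_i/b_i,1\otimes u_i)\in\Omega_{\kappa/\kk}\oplus(\kappa\otimes_{\mathbb Z}\rr)$ are linearly independent. We can thus choose derivations $\xi_1,\dots,\xi_p$ as above such that $\xi_j(\iota X_i)/\iota X_i$ has residue $\delta_{ij}$ for $1\le i,j\le p$.

Evaluate $p$-forms on $(\xi_1,\dots,\xi_p)$ through $\iota$. The result has value exactly $q$ for $\eta_0$, and value at least $ps$ for any polynomial $p$-form.

Suppose that every $\nu$ has $A(\nu)<a$. Each of the $d^{n(N+1)}$ embeddings $\iota'$ with $\iota'\circ F^*=\iota$ induces such a $\nu$. By \eqref{eq:lift}, the evaluation of $\theta$ through $\iota'$ has the same leading term as that of $\eta_0$ through $\iota$. Summing over $\iota'$, we find that the evaluation of the trace $F_*\theta$ has value $q$. But the trace of a regular form under a finite morphism of smooth varieties is regular (see \cite{KT}). So $q\ge ps$, contradicting \eqref{eq:small}.
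\end{proof}

Let $\Sigma$ be the set of $w_0\in\VV$ for which there are non-split $w_{-1},w_{-2},\ldots\in\VV$ with $\Phi w_{-n-1}=w_{-n}$ and $\sup_nA(w_{-n})<\infty$.

\begin{proposition}\label{prop:sigma}
Good coordinates exist over $\qbar$. In any good coordinates, and for any $\kk$, the set $\Sigma$ consists of the monomial valuations $u\in\CC$ with $\min u_i=0$. These are non-split, and $\Phi$ maps $\Sigma$ onto itself by a fixed permutation of the coordinates. The polar subspaces are the subspaces $L_u=(X_i=0\text{ whenever }u_i>0)$ with $0\ne u\in\Sigma$.
\end{proposition}

\begin{proof}
\emph{(a) If $w$ is monomial and $\Phi^jw\ge w$ for some $j\ge1$, then $w\in\Sigma$.} Since $\beta(\Phi^jw)\le\beta(w)$, Lemma \ref{lem:gap} gives $\Phi^jw=w$. So $\beta$ is constant on the cycle of $w$, whose members are non-split by Lemma \ref{lem:split}(i). Their log discrepancies are finite by \eqref{eq:Abound}.

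\emph{(b) Every $w_0\in\Sigma$ is monomial.} By Lemma \ref{lem:split}(ii), the only extension of $w_0^s$ along $\iter Fn$ is $d^{-n}w_{-n}^s$. Its log discrepancy tends to $0$ by (V3), so Proposition \ref{prop:key} applies. The same holds for each $w_{-n}$, which also lies in $\Sigma$.

\emph{(c) All the $w_{-n}$ have the same weights, up to order.} Let $w$ be non-split and monomial in $X_0,\dots,X_N$, with weights $u_0\le\dots\le u_N$. Let $\Phi w$ be monomial in $X'_0,\dots,X'_N$, with weights $u'_0\le\dots\le u'_N$. Let $\overline F_i$ be the part of $X'_i\circ F$ of lowest weight, namely $du_i'$. The $l$-th elementary symmetric function of the conjugates of $X_i$ has value at least $lu_i$. As $\Phi w$ is monomial, its part of weight $lu_i$ is a polynomial in $\overline F_0,\dots,\overline F_N$. Thus $R$ is integral over $\kk[\overline F_0,\dots,\overline F_N]$, and the $\overline F_i$ have no common zero in $\pp^N$.

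Consequently, given $l$ of the variables, at least $l$ of the $\overline F_i$ contain a monomial in those variables alone. The variables $X_0,\dots,X_j$ give $u'_j\le u_j$, and $X_j,\dots,X_N$ give $u'_j\ge u_j$.

\emph{(d) One basis of $R_1$ is adapted to all of $\Sigma$.} Identify $\mathfrak g=\operatorname{End}(R_1)$ with the degree-preserving derivations of $R$. Define a linear map $\Pi:\mathfrak g\to\mathfrak g$ by
\[
(\Pi\xi)(H)\circ F=d^{-N-2}\Tr\big(\xi(H\circ F)\big).
\]
If $w$ is non-split and $\xi$ lowers $w$ by at most $C$, then $\Pi\xi$ lowers $\Phi w$ by at most $C/d$. By (b) and (c), every $\xi\in\mathfrak g$ lowers $w_{-n}$ by at most $\|w_0\|$. Let $\mathfrak q\subset\mathfrak g$ be the associative algebra of endomorphisms that preserve the filtration of $R_1$ by each element of $\Sigma$. We have shown $\bigcap_n\Pi^n\mathfrak g\subset\mathfrak q$. Since $\dim\mathfrak g<\infty$, this gives $\Pi^n\mathfrak g\subset\mathfrak q$ for large $n$.

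Fix $w_0\in\Sigma$ and an additive map $\ell:\rr\to\qq$ that is injective on its weights. Call $\xi$ an \emph{Euler field} for $w$ if $w(\xi H-\ell(w(H))H)>w(H)$ for all forms $H$. A monomial valuation has the Euler field $\sum\ell(u_i)X_i\,\partial/\partial X_i$. If $w$ is non-split, $\Pi$ takes Euler fields for $w$ to Euler fields for $\Phi w$. So $\mathfrak q$ contains an Euler field for $w_0$. It acts by distinct scalars on the graded pieces of $R_1$, so it is semisimple and its eigenspaces split the filtration.

Fix a maximal torus $T$ of the connected group $\mathfrak q^\times$. Some $\mathfrak q^\times$-conjugate of this Euler field lies in $\operatorname{Lie}T$, and its eigenspaces still split the filtration. Hence an eigenbasis of $T$ is adapted to every $w_0\in\Sigma$. A monomial valuation is the least valuation with its values on $R_1$, so it is monomial in every adapted basis.

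\emph{(e) The cone.} Use any basis as in (d). By (c), the sequence $w_{-n}$ takes at most $(N+1)!$ values, so $w_0$ is periodic of bounded period. Thus $\Phi\Sigma=\Sigma$, the members of $\Sigma$ are non-split, and some $\Phi^j$ is the identity on $\Sigma$. For any such $j$, (a) shows that
\[
\Sigma+\rr\one=\{u:u(\iter Fj_i)\ge d^ju_i\text{ for all }i\},
\]
which is convex. On it the functions $(\Phi u)_i=u(F_i)/d$ are concave with sum $\sum u_i$, hence affine. Each $u$ is sent to a permutation of itself. A convex set covered by finitely many affine subspaces lies in one of them, so one permutation serves for all $u$. Its order divides $r$, so we may take $j=r$.

The group $\operatorname{Aut}(\kk/\qbar)$ permutes the finitely many subspaces of $R_1$ occurring in the filtrations, so these are defined over $\qbar$. By (a), every element of $\Sigma$ therefore comes from the corresponding set over $\qbar$, and a basis as in (d) for $\qbar$ serves for every $\kk$.

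\emph{(f) Polar subspaces.} Let $0\ne u\in\Sigma$ take the values $a_0>\dots>a_s=0$, and let $L_i$ be cut out by the variables of weight $>a_i$. Suppose $u_l=a_{i-1}$. By \eqref{eq:cone}, a monomial of $\iter Fr_l$ that does not vanish on $L_{i-1}$ involves only variables of weight $a_{i-1}$. So $L_1,\dots,L_s=L_u$ are polar.

Conversely, take a chain as in the definition, and coordinates compatible with it. Give weight $d^{j(s-i)}$ to the variables cutting out $L_i$ in $L_{i-1}$, and weight $0$ to the rest. The resulting valuation $w$ has $\Phi^jw\ge w$. So it lies in $\Sigma$ by (a), and its center is $L_s$. It follows that the bases in (d) are exactly the good coordinates.
\end{proof}

\begin{theorem}\label{thm:attract}
Let $\kk=\qbar$.

\emph{(i)} Given $C,\epsilon>0$, there is $n$ such that $\dist(\Phi^nw,\Sigma)\le\epsilon$ for all $w\in\VV$ with $A(w)\le C$.

\emph{(ii)} If $w\in\VV$ and $\Phi^nw$ is non-split for all $n\ge0$, then $w\in\Sigma$.
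\end{theorem}

\begin{proof}
(i) The distance to $\Sigma$ does not increase under $\Phi$. If the claim fails, then for each $j$ there is $w$ with $A(w)\le C$ and $\dist(\Phi^nw,\Sigma)>\epsilon$ for all $n\le j^2$. Along this orbit $\beta$ is nonincreasing in $[0,C]$, and $A\le C'=(N+1)C$. So there is a segment $w_{j,-j},\dots,w_{j,0}$ of the orbit on which $\beta$ drops by at most $C/j$.

Fix a nonprincipal ultrafilter on the indices $j$, and let $\kk$ be the corresponding ultrapower of $\qbar$. A form $H$ over $\kk$ is represented by forms $H_j$ of a fixed degree. Put $w_{-n}(H)=\lim_jw_{j,-n}(H_j)$, the limit being taken along the ultrafilter. These are elements of $\VV$ over $\kk$ with $\Phi w_{-n-1}=w_{-n}$. For $n\ge1$ they are non-split, by Lemma \ref{lem:split}(i). A projective pair $(Y,E)$ over $\kk$, with a presentation \eqref{eq:pres} of $K_{Y/\pp^N}+E$, specializes to data of the same kind for almost all $j$. Hence $A(w_{-n})\le C'$. By Proposition \ref{prop:sigma}, $w_0$ is some $u\in\Sigma$.

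Since $w_{j,0}(X_i)\to u_i$, we have $w_{j,0}\ge u-\epsilon\deg$ on forms, for almost all $j$. As $\|w_{j,0}-u\|>\epsilon$, there are forms $H_j$, possibly of unbounded degree, with
\[
w_{j,0}(H_j)>u(H_j)+\epsilon\deg H_j.
\]
Fix an integer $m\ge2C'/\epsilon$, and let $\Delta_j=(m/\deg H_j)\dv H_j$. Subadditivity \cite[9.5.20]{Laz} gives $\mathcal O(-m\dv H_j)\subset\mathcal J(\Delta_j)^{\deg H_j}$, so $u(\mathcal J(\Delta_j))\le u(\Delta_j)$. By Nadel vanishing, $\mathcal J(\Delta_j)(m)$ is globally generated \cite[9.4.26]{Laz}. It thus has a section $H'_j$ with $u(H'_j)\le u(\Delta_j)$. By (V2),
\[
w_{j,0}(H'_j)-u(H'_j)\ge m\epsilon-C'\ge C'.
\]
The $H_j'$ all have degree $m$, so they define a form over $\kk$ on which $w_0\ne u$. This is a contradiction.

(ii) Apply (V1) to bases of $R_1,\dots,R_{j_0}$ adapted to $w$. This gives $w'\le w$ of finite log discrepancy which agrees with $w$ in degrees $\le j_0$. By (V4) and Lemma \ref{lem:gap}, $\|w-w'\|\to0$ as $j_0\to\infty$ (compare \cite{BJ}). So (i) implies $\dist(\Phi^nw,\Sigma)\to0$. By Lemma \ref{lem:split}(iii) and Proposition \ref{prop:sigma}, this distance does not depend on $n$. As $\Sigma$ is closed, $w\in\Sigma$.
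\end{proof}

\section{Proofs of the Theorems}

From now on $\kk=\qbar$. We use good coordinates, and enlarge $k$ so that they are defined over it. A sequence in $\pp^N(k)$ is \emph{generic} if each hypersurface contains only finitely many of its terms. There are countably many hypersurfaces over $\qbar$, so every Zariski-dense set contains a generic sequence.

\begin{lemma}\label{lem:limitval}
Let $v$ be a place and $(Q_j)$ a generic sequence in $\pp^N(k)$. After passing to a subsequence, the limits
\[
w(H)=\lim_j\frac{\lambda_v(H,Q_j)}{h(Q_j)}
\]
exist for all forms $H$, and define $w\in\VV$ with $\|w\|\le N+1$. The sequence $\phi(Q_j)$ gives $\Phi w$. Vojta's conjecture for blowups of $\pp^N$ implies $A(w)\le N+1$.
\end{lemma}

\begin{proof}
By Northcott's theorem, $h(Q_j)\to\infty$. Complete $H$ to $N+1$ forms without a common zero. The theorem of Evertse and Ferretti \cite[Theorem 1.1]{EF}, which allows coefficients in $\qbar$, then gives $\lambda_v(H,Q)\le(N+1+\epsilon)\deg(H)h(Q)+O(1)$ on $\pp^N(k)$ outside a proper closed set. There are countably many forms, so a diagonal argument produces $w$. The valuation axioms hold because bounded errors vanish in the limit. The claim on $\Phi w$ follows from $\lambda_v(H,\phi(Q))=\lambda_v(H\circ F,Q)+O(1)$ and $h(\phi(Q))=dh(Q)+O(1)$.

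Let $(Y,E)$ be a projective pair over $k$. On a dense open set, ample heights on $Y$ are $O(h+1)$. Since $K_{Y/\pp^N}$ is effective, we also have there
\[
h_{K_Y}\ge\lambda_v(K_{Y/\pp^N},-)-(N+1)h-O(1).
\]
The conjecture therefore gives $\lambda_v(K_{Y/\pp^N}+E,Q_j)\le(N+1+o(1))h(Q_j)$. By \eqref{eq:pres}, $w(K_{Y/\pp^N}+E)\le N+1$.
\end{proof}

The closed convex cone $\CC$ contains $\rr\one$ and is stable under coordinatewise maxima. So for each $x\in\rr^{N+1}$ there is a largest $\hat x\in\CC$ with $\hat x\le x$. The map $x\mapsto\hat x$ is monotone, positively homogeneous, and commutes with adding multiples of $\one$. Hence it is $1$-Lipschitz for the maximum norm. Put $\ell_v(Q)=(\lambda_v(X_i,Q))_i$. For $Q$ off the coordinate hyperplanes, define
\[
u_v(Q)=\widehat{\ell_v(Q)}\in\Sigma,\qquad\mu_v(D,Q)=u_v(Q)(G).
\]
Thus $\mu_v$ is an explicit piecewise linear function of the numbers $\log|x_i|_v$. We say that $Q$ is \emph{$\epsilon$-bad at $v$} if it lies on $D$ or on a coordinate hyperplane, or if
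\[
|\lambda_v(D,Q)-\mu_v(D,Q)|>\epsilon\deg(D)\,h(Q).
\]

\begin{theorem}\label{thm:main}
Assume Vojta's conjecture for blowups of $\pp^N$. For each $\epsilon>0$ there is $n$, depending only on $\phi$ and $\epsilon$, such that for all $k$, $D$ and $v$, the points of $\iter\phi n(\pp^N(k))$ that are $\epsilon$-bad at $v$ are Zariski-non-dense.
\end{theorem}

\begin{proof}
For $w\in\VV$, put $x=(w(X_i))_i$ and $e(w)=|w(G)-\hat x(G)|/\deg D$. The function $e$ is continuous for pointwise convergence, and $e(w)\le2\dist(w,\Sigma)$. In the situation of Lemma \ref{lem:limitval},
\begin{equation}\label{eq:bad}
\text{if all }\iter\phi m(Q_j)\text{ are $\epsilon$-bad at $v$, then }e(\Phi^mw)\ge\epsilon.
\end{equation}
Take $n$ from Theorem \ref{thm:attract}(i), applied with $N+1$ and $\epsilon/3$. If the set in question were dense, we could find a generic sequence $(Q_j)$ with all $\iter\phi n(Q_j)$ bad. Its valuation has $A(w)\le N+1$, so $e(\Phi^nw)\le2\epsilon/3$. This contradicts \eqref{eq:bad}.
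\end{proof}

Two elementary estimates remain. First, $\sum_{v\in S}u_v(Q)\le\sum_{v\in S}\ell_v(Q)\le h(Q)\one$. Assign to each $v\in S$ an index $j$ at which $u_v(Q)$ vanishes, and let $u^j$ be the sum of $u_v(Q)/h(Q)$ over the places with index $j$. These vectors are admissible in \eqref{eq:c}, and $u\mapsto u(G)$ is superadditive. Hence
\begin{equation}\label{eq:sum}
\sum_{v\in S}\mu_v(D,Q)\le(1-c)\deg(D)\,h(Q).
\end{equation}
Second, if $\ell_v(Q)\ge u$ with $u\in\CC$, then \eqref{eq:cone} gives $\ell_v(\iter\phi r(Q))\ge d^ru-C_v\one$ for a constant $C_v\ge0$. The right side is again in $\CC$. Iterating,
\begin{equation}\label{eq:forward}
\ell_v(\iter\phi m(Q))\ge d^m(u-C_v\one)\qquad\text{whenever }r\mid m.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:const}]
Let $u^0,\dots,u^N$ attain the maximum in \eqref{eq:c}.

(i) This maximum is the value of a linear program with rational data. For any form $H$, evaluating on one of its monomials gives $\sum_ju^j(H)\le\deg H$. In particular $0\le c\le1$. For $u\in\Sigma$, we have $u(G)>0$ exactly when $L_u\subset D$. With Proposition \ref{prop:sigma}, this gives the criterion for $c=1$.

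Write $G\circ\iter Fn=G_1G_2$, where $G_1$ defines $D^{(n)}_{\rm nc}$. Let $y^j\in\Sigma$ satisfy $\Phi^ny^j=u^j$. Since $\Phi$ permutes coordinates, $\sum y^j\le\one$. Normal-crossings divisors are log canonical, so $y^j(G_1)\le A(y^j)=\sum_iy^j_i$. Therefore
\[
d^n(1-c)\deg D=\sum_j\big(y^j(G_1)+y^j(G_2)\big)\le N+1+\deg G_2,
\]
which says that $c\ge c_n$.

(ii) Apply Theorem \ref{thm:main} with $\epsilon/(|S|+1)$ at each $v\in S$, and use \eqref{eq:ratio} and \eqref{eq:sum}.

(iii) Since $\rho_S\le1+O(1/h)$ off $D$, we may assume $c<1$. Let $S$ contain all places above $N+1$ distinct primes $p_0,\dots,p_N$. For large $T$, consider the points $P=[x_0:\dots:x_N]$ with
\[
x_i=z_i\prod_jp_j^{\lfloor Tu^j_i/\log p_j\rfloor},
\]
where $z_i\in[1,T]$ is an integer prime to $p_0\cdots p_N$. They form grids of unbounded size, so those with $T\ge T_0$ are Zariski-dense for every $T_0$. We have $h(P)\le T+\log T$. For $v\mid p_j$, the condition $u^j_j=0$ gives
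\[
\ell_v(P)\ge\frac{[k_v:\qq_{p_j}]}{[k:\qq]}\,Tu^j-O(1)\one.
\]
Let $r\mid m$. By \eqref{eq:forward},
\[
\sum_{v\in S}\lambda_v(D,\iter\phi m(P))\ge d^m\big(T(1-c)\deg D-O(1)\big),
\]
while $h(\iter\phi m(P))\le d^m(T+\log T+O(1))$. So unless $\iter\phi m(P)\in D$, we have $\rho_S(\iter\phi m(P))\le c+o(1)$ as $T\to\infty$, uniformly in $m$. For each fixed $m$ these images are Zariski-dense, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Write $P_m=\iter\phi m(P)$. Then $h(P_m)=d^m\hat h(P)+O(1)$, where the canonical height $\hat h(P)$ is positive. Consider only indices with $P_m$ off the coordinate hyperplanes. As the orbit is dense, there are infinitely many in each residue class. For $m<m'$ congruent modulo $r$, \eqref{eq:forward} gives
\[
d^{-m'}u_v(P_{m'})\ge d^{-m}u_v(P_m)-d^{-m}C_v\one.
\]
These vectors are bounded, so they converge along each residue class. We may thus define, without any conjecture,
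\begin{equation}\label{eq:limit}
\rho_a=1-\lim_{m\equiv a\ (\mathrm{mod}\ r)}\frac{\sum_{v\in S}\mu_v(D,P_m)}{\deg(D)\,h(P_m)}.
\end{equation}
By \eqref{eq:sum}, $c\le\rho_a\le1$. The theorem now follows from Theorem \ref{thm:main} and \eqref{eq:ratio}.
\end{proof}

\begin{remark}
The optimality in Theorem \ref{thm:const}(iii) concerns the statement uniform in $P$, which is also what the proof in \cite{Yas} yields for $c_n$. Any point constructed in (iii) whose orbit is dense has $\rho_0\le c+o(1)$. We do not prove that dense orbits occur among these points.
\end{remark}

\section{Unconditional Results and Examples}

Without Vojta's conjecture we lose the bound on $A$, and with it the control on \emph{when} bad points occur. We can still control \emph{how many} occur, because each one lowers $\beta$ by a definite amount.

\begin{theorem}\label{thm:bounded}
Given $\phi$, $D$ and $\epsilon>0$, there is $B$ with the following property. For all $k$ and $v$ and all distinct $m_0,\dots,m_B\ge0$, the points $P\in\pp^N(k)$ such that every $\iter\phi{m_i}(P)$ is $\epsilon$-bad at $v$ are Zariski-non-dense.
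\end{theorem}

\begin{proof}
The set $\mathcal K=\{w\in\VV:\|w\|\le N+1\}$ is sequentially compact for pointwise convergence, and $\Phi$ maps it continuously to itself. We claim that there is $n$ such that
\[
w\in\mathcal K,\ e(w)\ge\epsilon\quad\Longrightarrow\quad\beta(w)-\beta(\Phi^nw)\ge1/n.
\]
Otherwise, take a counterexample $w_n$ for each $n$, and a limit point $w$. By Lemma \ref{lem:split}(i), every $\Phi^iw$ is non-split. So $w\in\Sigma$ by Theorem \ref{thm:attract}(ii). Then $e(w)=0$, contradicting the continuity of $e$.

For $w\in\mathcal K$, the nonnegative terms $\beta(\Phi^mw)-\beta(\Phi^{m+n}w)$, $m\ge0$, have sum at most $n(N+1)$. So $e(\Phi^mw)\ge\epsilon$ for at most $B=n^2(N+1)$ indices $m$. If the set in the theorem were dense, Lemma \ref{lem:limitval} and \eqref{eq:bad} would give $B+1$ such indices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uncond}]
Apply Theorem \ref{thm:bounded} with $\epsilon/(|S|+1)$, and put $B'=B|S|$. For each $M$ there is a closed $Z_M\subsetneq\pp^N$ such that, for $Q\in\pp^N(k)\setminus Z_M$, at most $B'$ of the points $Q,\dots,\iter\phi M(Q)$ are bad at some $v\in S$. With \eqref{eq:ratio} and \eqref{eq:sum}, this gives (i).

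A Zariski-dense orbit meets a proper closed set along a set of indices of Banach density zero \cite{BGT}. Applying this to $Z_M$, we see that the indices of bad points have upper Banach density at most $B'/M$, for every $M$. By \eqref{eq:limit}, this gives (ii).
\end{proof}

The Noetherian argument of Huang and Xie now extends \cite[Theorem 1.3]{HX} to all dimensions, and from integral points to the bound $c-\epsilon$.

\begin{corollary}
Given $S$ and $\epsilon>0$, there is $M$ such that no Zariski-dense orbit in $\pp^N(k)$ contains $M$ consecutive points with $\rho_S\le c-\epsilon$.
\end{corollary}

\begin{proof}
Let $W_M$ be the Zariski closure of the set of $k$-points that begin such a run of length $M$. These sets decrease, and by Theorem \ref{thm:uncond}(i) they stabilize at some $W\ne\pp^N$. From $\phi(W_{M+1})\subset W_M$ we get $\phi(W)\subset W$. So no dense orbit meets $W$.
\end{proof}

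\begin{example}
Let $\phi=[Y^4+Z^4:X^3(X+Y+Z):YZ^3]$ and $D=(Z=0)$. The constant obtained in \cite[Example 1]{Yas}, unconditionally, is $1/16$. The hypothesis of \cite{Mat1} fails, because $D$ contains the cycle $\{[1:0:0],[0:1:0]\}$, with multiplicities $16$ and $9$. The line $D$ is invariant, but not totally invariant under any iterate. The only totally ramified point of $\phi|_D$ is $[1:0:0]$, which is not fixed. So $D$ contains no polar subspace, and $c=1$.
\end{example}

\begin{example}\label{ex:notpolar}
Let $\phi=[Y^d:YZ^{d-1}-X^d:Z^d]$ and $D=(X+Y=0)$. The line $D$ meets the critical locus $(XYZ=0)$ at $[1:-1:0]$ and $[0:0:1]$. The first point is not totally invariant under any iterate. The second is totally invariant, but the derivative there has the eigenvalue $1$. At a polar point, \eqref{eq:cone} forces the derivative of a high iterate to vanish. Hence $c=1$, although $D$ contains a totally invariant point.
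\end{example}

\begin{example}
Let $D=(XY+YZ+ZX=0)$, so that $u(G)$ is the second smallest coordinate of $u\in\Sigma$. For $\phi=[X^2:Y^2:Z^2]$ we have $\CC=\rr^3$ and $u(G)\le(u_X+u_Y+u_Z)/2$. The three permutations of $(0,\frac12,\frac12)$ show that the maximum in \eqref{eq:c} is $3/2$, so $c=1/4$.

For $\phi=[X^2+YZ:Y^2:Z^2]$, the polar subspaces are the three coordinate points and the lines $(Y=0)$ and $(Z=0)$. The convex cone $\CC$ contains the half-space $u_Y+u_Z\ge2u_X$ and is not all of $\rr^3$, so it equals this half-space. Now $u(G)\le(u_Y+u_Z)/2$, with equality at $(0,1,1)$, and $c=1/2$.
\end{example}

\begin{example}
Let $\phi=[X^3:Y^3:Z^2(Y-Z)]$ and $D=(Z=0)$, for which \cite[Example 5]{Yas} asks for a theoretical explanation. The polar subspaces are $(X=0)$, $(Y=0)$, $[1:0:0]$ and $[0:0:1]$. As before, $\CC$ is a half-space, namely $u_Y\ge u_Z$. Hence $c=0$ and $\mu_v(D,Q)=\min(\lambda_v(Y,Q),\lambda_v(Z,Q))$. For $P=[a:b:1]$ with integers $a>b>1$, we get $\mu_\infty(D,P_m)=3^m\log(a/b)$ and $h(P_m)=3^m\log a$. So for $S=\{\infty\}$, formula \eqref{eq:limit} gives $\log b/\log a$. This is the limit computed in \cite{Yas} for prime $b$, and its dependence on $P$ is caused by the polar point $[1:0:0]\in D$.
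\end{example}

Two questions are left open. The main one is whether Theorem \ref{thm:main} holds unconditionally. Its proof shows that any uniform bound on $A(w)$ in Lemma \ref{lem:limitval} would suffice, in place of $N+1$. The second is whether $n$ in Theorem \ref{thm:main} and $B$ in Theorem \ref{thm:bounded}, which we obtained by compactness, can be made effective.

\end{document}
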